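# Entanglement in Weisskopf–Wigner theory of collective atomic decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement between frequency bands of the light emitted by $N$ excited atoms that decay collectively. For every $N$, every time, and every size and detuning of the band, we prove that the distillable entanglement and the entanglement cost equal one explicit expression, up to a universal additive constant. For bands comparable to the collective linewidth, the entanglement stays bounded until the superradiant burst. It then grows linearly and reaches $\ln N+O(1)$ at twice the delay time. No partition of the modes ever carries more than $\ln[\pi(N+1)]$. For bands comparable to the natural linewidth, we also obtain the exact large-$N$ limit.

---

The entanglement of a mixed state has two operational measures. The distillable entanglement $E_D$ is the rate at which pure entanglement can be extracted from many copies by local operations and classical communication. The entanglement cost $E_C\ge E_D$ is the rate at which it must be spent to prepare them [1]. They are seldom known for states produced by a many-body system. Here we determine both, up to a bounded term, for light produced by spontaneous emission.

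For one atom in Weisskopf–Wigner theory [2], Leandro and Semião [3] computed the entanglement between a frequency band and the remaining modes once the decay is over. It is the binary entropy of the Lorentzian weight of the band, and they argued that this remains approximately true at long finite times. Later works studied the density of entanglement among reservoir modes [4] and the entropy of radiation collected in time windows [5]. At finite times the single-atom field is effectively a pair of qubits. Its cost is therefore now known exactly, from Wootters' formula [6] and recent additivity theorems [7,8]. Those results do not cover many photons shared between two continua of modes.

We are interested in the decay of $N$ atoms into a common field, that is, Dicke superradiance [9,10]. The emitted wave function is known [11,12], and about 90% of the photons occupy a single mode [12,13]. The entropy between emitters and light has been examined in [14], and the atoms remain unentangled with one another (see [15] and references therein). To our knowledge, the spectral entanglement of this light has not been determined, even after the decay. We treat all times, including those at which the field is strongly mixed. The derivation leads to the general result (27), whose dependence on size, detuning and time is displayed in (29)–(32).

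We use the ideal Dicke model, in which all atoms couple identically to the field and dipole–dipole shifts are neglected. As in [3], we make the rotating wave and Weisskopf–Wigner approximations, so the coupling is flat and frequencies range over the real line. In the interaction picture,

$$H=i\hbar\sqrt\Gamma\,[\,b^\dagger(t)J_--b(t)J_+],\qquad b(t)=\int\frac{d\nu}{\sqrt{2\pi}}\,a_\nu e^{-i(\nu-\omega)t}.\tag{1}$$

Here $J_\pm$ are the collective ladder operators, $\omega$ is the transition frequency and $\Gamma$ is the single-atom decay rate. The operator $a_\nu$ annihilates the mode of frequency $\nu$ that couples to the atoms. All other modes stay in the vacuum. No further physical approximation will be made.

Let $M=N+1$. We measure times in units of $(M\Gamma)^{-1}$, so the elapsed time is $T=M\Gamma t$ and the detuning of a mode is $k=(\nu-\omega)/(M\Gamma)$. Initially all atoms are excited and the field is empty. The $i$th photon is emitted at the rate $\gamma_i=i(M-i)/M$. The amplitude for emissions at $0=x_0<x_1<\dots<x_l<T$, leaving the Dicke state with $N-l$ excitations, is

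$$e^{-\gamma_{l+1}(T-x_l)/2}\prod_{i=1}^l\sqrt{\gamma_i}\,e^{-\gamma_i(x_i-x_{i-1})/2}.\tag{2}$$

The $i$th gap lies between $i(M-i)$ pairs of the points $x_0,\dots,x_N$. The final symmetric wave function is thus

$$\psi(x_1,\dots,x_N)=\sqrt{\frac{N!}{M^N}}\exp\Big[-\frac1{2M}\sum_{0\le i<j\le N}|x_i-x_j|\Big],\qquad x_1,\dots,x_N>0.\tag{3}$$

This function also describes finite times. Its component with $l$ photons before $T$ is (2) multiplied by a normalized state of $N-l$ photons in $x>T$. We may therefore identify the atoms, isometrically, with the modes in $x>T$.

The natural pulse shape and its normalized spectrum are

$$\phi(x)=\frac1{2\cosh(x/2)},\qquad w(k)=\frac\pi2\,\mathrm{sech}^2(\pi k).\tag{4}$$

We write $\phi_X(x)=\phi(x-X)$. A pulse centred at $\ln M$ leaves $m-1$ atoms excited at time $T$, where

$$m=1+\frac{N}{1+e^T/M}.\tag{5}$$

To define the partitions, cut the frequency axis at no more than $q$ points and assign each piece to $A$ or $B$. The choice made in [3] has $q=2$. We label the partitions so that $\int_Aw\,dk\le1/2$. Constants denoted by $C$, or implied by $\lesssim$, $\asymp$ and $O(1)$, depend only on $q$ unless stated otherwise. Logarithms are natural, and $y_+=\max(y,0)$.

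With $S$ the von Neumann entropy and $E_F$ the entanglement of formation, we shall use

$$S(\rho_B)-S(\rho_{\rm at})\le E_D\le E_C\le E_F\le S(\rho_A).\tag{6}$$

The first inequality is the hashing bound [16], since $S(\rho_{AB})=S(\rho_{\rm at})$. It extends to our setting by local projection onto increasing finite-dimensional subspaces, because entropy is lower semicontinuous and $\rho_{AB}$ has rank at most $M$. The inequality $E_C\le E_F$ holds in infinite dimensions, with continuous ensembles allowed, whenever $S(\rho_A)<\infty$ [17]. This condition will follow from (12).

We begin by writing (3) as a superposition of coherent states. Superpositions of sech pulses are familiar for quantum solitons [18], and the Gaussian average below is familiar from directed polymers [19]. Let $W$ be a standard Brownian motion and $\sigma=M^{-1/2}$. The sum in (3) equals $M\sum_ix_i-\sum_{i,j}\min(x_i,x_j)$, so

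$$\psi=\sqrt{N!/M^N}\;\mathbb E\prod_{i=1}^Ne^{\sigma W_{x_i}-x_i/2}.\tag{7}$$

We now use the opposite-drift theorem of Matsumoto and Yor [20]. For $\mu>0$, it states that the process $e^{W_t-\mu t}$ has the same law as

$$e^{W_t+\mu t}\Big/\Big(1+2z\int_0^te^{2W_y+2\mu y}dy\Big),$$

where $z$ is independent of $W$ and has density $z^{\mu-1}e^{-z}/(\mu-1)!$. Take $\mu=M/2$, $t=x/M$ and $e^{-\tau}=2z/M$. The random function in (7) then has the law of $e^{\tau/2}u_\tau$, where

$$u_\tau(x)=\sqrt{\frac{Y'(x)}{Y(x)}}\;\phi\big(\ln Y(x)-\tau\big),\qquad Y(x)=\int_0^xe^{y+2\sigma W_y}dy,\tag{8}$$

and $u_\tau=0$ for $x<0$. Since $\ln Y$ maps $(0,\infty)$ onto the real line, $\langle u_\tau,u_{\tau'}\rangle=\langle\phi_\tau,\phi_{\tau'}\rangle$.

The factor $e^{N\tau/2}=(M/2z)^{N/2}$ turns the density of $z$ into a multiple of $z^{-1/2}e^{-z}$. Using the duplication formula for factorials, we find

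$$\psi=C_N\,\mathbb E\,u_\tau^{\otimes N},\qquad C_N^2=\frac{\sqrt\pi\,(N/2)!}{((N-1)/2)!}\le\sqrt{\frac{\pi M}2}.\tag{9}$$

From here on, $\tau-\ln M$ is independent of $W$ and has density $f(y)=(2\pi)^{-1/2}e^{-(y+e^{-y})/2}$.

A Fock state is a phase average of coherent states $|\alpha\rangle$. With $\theta$ uniform on the circle, (9) becomes

$$\psi=\sqrt\Lambda\;\mathbb E\big[e^{-iN\theta}\,|\sqrt Ne^{i\theta}u_\tau\rangle\big],\qquad\Lambda=C_N^2\,\frac{e^NN!}{N^N}\le\pi M,\tag{10}$$

where we used Stirling's bound $e^NN!/N^N\le\sqrt{2\pi M}$. Each coherent state is a product over $A$, $B$ and the atoms. Its three amplitudes are $\alpha_A=P_A1_{<T}\alpha$, $\alpha_B=P_B1_{<T}\alpha$ and $\alpha_{\rm at}=1_{>T}\alpha$, with $P_A,P_B$ the spectral projectors.

For a bipartite vector, let $\|\cdot\|_p$ be the $\ell^p$ norm of its Schmidt coefficients. This is a Schatten norm, so it obeys the triangle inequality. Monotonicity of the Rényi entropies gives, for a unit vector and $1\le p<2$,

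$$-4\ln\|\psi\|_4\le S\le a^{-1}\ln\|\psi\|_p,\qquad a=\tfrac1p-\tfrac12.\tag{11}$$

Equation (10) implies $\|\psi\|_1\le\sqrt\Lambda$ across any cut. Hence, for all $N$, all times and any orthogonal splitting of the modes, spectral or not,

$$E_C\le S(\rho_A)\le\ln[\pi(N+1)].\tag{12}$$

To find the actual value, we compare the random modes with sech pulses. Write $\tau=\tau_j+s$, with $\tau_j=\ln M+j$, $j$ an integer and $0\le s\le1$. Let $K$ be the set of points $g=(\theta,s)$, with measure $dg=d\theta\,ds/2\pi$. Then

$$\psi=\sum_j\mathbb E_W\psi_j,\qquad\psi_j=\int_Kc_j(g)|\alpha(g)\rangle\,dg,\qquad|c_j|\lesssim\sqrt Nf_j,\tag{13}$$

where $\alpha(g)=\sqrt Ne^{i\theta}u_{\tau_j+s}$ and $f_j=\sup_{[j,j+1]}f$.

We claim that there are $X$ and $R\ge1+|j|+e^{-j/2}$, depending on $j$ and $W$, such that $|X-\tau_j|\le1$ and

$$\alpha(g)=e^{i\theta}\big(\sqrt N\phi_{X+s}+r_s\big),\qquad\|r_s\|,\ \|\partial_sr_s\|\le R,\tag{14}$$

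$$\sup_N\sum_jf_j\,e^{j_+/4}\,\mathbb E_WR^n<\infty\quad\text{for every }n.\tag{15}$$

To see this, put

$$Z=\sup_{x\ge0}\frac{|W_x-W_{\tau_j}|}{1+|x-\tau_j|},\qquad R=C\big(1+|j|+e^{-j/2}+Z+\sigma W_{\tau_j}^2\big),$$

omitting the last two terms if $\tau_j<1$. All moments of $Z$ are bounded uniformly in $\tau_j$. Also $\sigma\tau_j\le1+|j|$ and $f_j\le\exp[-(j+e^{-j-1})/2]$. This gives (15).

If $\tau_j<1$, or $2\sigma|W_{\tau_j}|>1$, or $\eta\equiv2\sigma Z>1/10$, then $R\ge2\sqrt N$ for large enough $C$. In these cases (14) is trivial with $X=\tau_j$. Otherwise take $X=\tau_j-2\sigma W_{\tau_j}\ge0$, and set $y=x-X-s$ and $\zeta=2\sigma(W_x-W_{\tau_j})$. For $x>0$, (8) reads

$$u_\tau=\frac{e^{(y+\zeta)/2}}{1+G},\qquad\partial_su_\tau=u_\tau\Big(\frac12-\frac1{1+G}\Big),\qquad G=\int_{-X-s}^ye^{y'+\zeta}dy'.$$

The pulse $\phi_{X+s}$ obeys the first two formulas with $\zeta=0$ and $G=e^y$. From $|\zeta|\le\eta(3+|y|)$ we get

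$$|e^{\zeta/2}-1|\lesssim\eta e^{|y|/5},\qquad|G-e^y|\lesssim e^{-X}+\eta e^{y+|y|/5},\qquad1+G\gtrsim e^{9y_+/10}.$$

Substitution gives

$$|u_\tau-\phi_{X+s}|+|\partial_s(u_\tau-\phi_{X+s})|\lesssim(\eta+e^{-X})e^{-|y|/5}+1_{x<0}\,e^{(x-X)/2}.\tag{16}$$

Both the $L^2$ and the $L^1$ norm of the right side are $\lesssim\sigma(Z+e^{-j/2})$. This proves (14).

We next ask how well each subsystem distinguishes two points $g,g'$ of $K$. Put $h=g-g'$, $|(\theta,s)|^2=|e^{i\theta}-1|^2+s^2$, and

$$\xi=\sqrt N\big(e^{i\theta}\phi_{X+s}-e^{i\theta'}\phi_{X+s'}\big).$$

We have $\phi'/\phi=-\frac12\tanh(x/2)$ and

$$|\xi|^2/N=(\phi_{X+s}-\phi_{X+s'})^2+|e^{i\theta}-e^{i\theta'}|^2\phi_{X+s}\phi_{X+s'}.$$

Thus $|\xi|$ and $|\partial_x\xi|$ are $\lesssim\sqrt N|h|\phi_X$ everywhere, while $|\xi|\gtrsim\sqrt N|h|\phi_X$ for $|x-X|\ge2$. The latter region carries at least a fixed fraction of the weight of $\phi_X^2$ on any half-line. Therefore

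$$\|1_{>T}\xi\|^2\asymp\frac{N|h|^2}{1+e^{T-X}},\qquad\|1_{<T}\xi\|^2\asymp\frac{N|h|^2}{1+e^{X-T}}.\tag{17}$$

For partition $A$ we have $\|P_A\xi\|^2=Q(h)$, where

$$Q(\theta,s)=N\int_A|e^{i(\theta+ks)}-1|^2\,w(k)\,dk.\tag{18}$$

Split $A$ into at most $q+2$ intervals $I$, each on one side of $k=0$. Let $\kappa_I$ be the endpoint nearest zero, $\ell_I=\min(1,|I|)$ and $n_I=N\int_Iw\,dk$. For $|s|\le1$,

$$Q\asymp Q_0\equiv\sum_In_I\big(|e^{i(\theta+\kappa_Is)}-1|^2+\ell_I^2s^2\big).\tag{19}$$

Indeed, $w\asymp e^{-2\pi|k|}$, so under the normalized weight on $I$ the mean of $(k-\kappa_I)^2$ is $\lesssim\ell_I^2$. This gives the upper bound. That weight has density $\gtrsim1/\ell_I$ on a segment of length $\ell_I$, so the variance of $e^{iks}$ is $\gtrsim\ell_I^2s^2$. This controls the second term of $Q_0$, and the triangle inequality then controls the first.

For partition $B$, which has spectral weight at least $1/2$, we have

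$$\|P_B1_{<T}\xi\|\asymp\|1_{<T}\xi\|.\tag{20}$$

To prove it, normalize $1_{<T}\xi$ and move the origin to $\min(X,T)$. By the estimates above, the resulting function $\varphi$ obeys $|\varphi|\le Ce^{-|x|/2}$ and has total variation at most $C$. By Helly's theorem and dominated convergence, such unit vectors form a compact subset of $L^2$. Each has an analytic Fourier transform, which is nonzero almost everywhere. Hence the infimum of $\|P_B\varphi\|$ over all $B$ of weight at least $1/2$ is positive. It is also 1-Lipschitz in $\varphi$, so compactness gives (20).

It is convenient to introduce two translation-invariant metrics on the cylinder of all $(\theta,s)$,

$$d_0(h)^2=m|h|^2,\qquad d_1(h)^2=m|h|^2+Q_0(h).$$

Let $V_0\asymp1/m$ and $V_1$ be the measures of their unit balls. Each metric is the Euclidean distance after an embedding in $\mathbb R^D$, with $D=3(q+3)$. A ball of radius $L$ is therefore covered by $\lesssim(1+L/\varrho)^D$ balls of radius $\varrho$. In particular, its measure is $\lesssim(1+L)^DV_i$, and a ball of radius $1/2$ has measure $\asymp V_i$. Since $d_1\ge d_0$, a maximal packing shows that a unit $d_0$-ball is covered by $\lesssim V_0/V_1$ unit $d_1$-balls.

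We now restore the remainder $r_s$, which changes every distance by at most $2R|h|$. Write $x\preceq y$ for $x\le CR^Cy$. By (15), such factors are harmless in the sum (13). Let $\delta_A=\|\alpha_A(g)-\alpha_A(g')\|$, and similarly for $\delta_B$ and $\delta_{\rm at}$. Put

$$m_j=1+\frac N{1+e^{T-X}},\qquad m_j'=1+\frac N{1+e^{X-T}},$$

so that $m\preceq m_j\preceq e^{j_+}m$. Equations (17)–(20), together with $P_A1_{<T}\xi=P_A\xi-P_A1_{>T}\xi$, give

$$\begin{gathered}\delta_{\rm at}\preceq\sqrt{m_j}\,|h|\preceq1+\delta_{\rm at},\qquad\delta_B\preceq\sqrt{m_j'}\,|h|\preceq1+\delta_B,\\ \delta_A\preceq e^{j_+/2}d_1(h),\qquad d_1(h)\preceq1+\delta_A+\delta_{\rm at}.\end{gathered}\tag{21}$$

The total distance equals $\|\xi\|\asymp\sqrt N|h|$, because the $u_\tau$ have the same overlaps as the $\phi_\tau$.

Distances are converted into entanglement by three estimates. Consider a vector $\chi=\int c(g)|\alpha_1(g)\rangle|\alpha_2(g)\rangle\,dg$, integrated over a subset of $K$, whose distances obey $\delta_1^2+\delta_2^2\gtrsim N|h|^2$. Coherent states at distance $\delta$ have overlap of modulus $e^{-\delta^2/2}$. By the Schur test, the Gram operator of side $i$ has norm at most $\mu_i=\sup_g\int e^{-\delta_i^2/2}dg'$, and the joint Gram operator has norm $\lesssim1/N$. Thus

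$$\|\chi\|_2\lesssim\frac{\|c\|_{L^2}}{\sqrt N},\qquad\|\chi\|_\infty\le\sqrt{\mu_1\mu_2}\,\sup|c|.\tag{22}$$

The second bound is the Cauchy–Schwarz inequality applied to the overlap of $\chi$ with a product vector.

For the third estimate, fix $p$ in (11) by $a=1/(4D)$. Suppose that, for every $\varrho\le1$, the amplitudes $\alpha_1(g)$ are covered by $\mathcal N\varrho^{-D}$ balls of radius $\varrho$. Then

$$\|\chi\|_p\lesssim\mathcal N^a\,\|c\|_{L^2}/\sqrt N.\tag{23}$$

The proof is a chaining argument. Take $\varrho=2^{-l}$ and replace each $|\alpha_1(g)\rangle$ by its projection onto the coherent state at the centre of a ball containing $\alpha_1(g)$. The resulting vector $\chi_l$ has Schmidt rank at most $\mathcal N2^{lD}$. The error $e(g)$ has norm at most $2^{-l}$, and it is a combination of two coherent states within distance one of $\alpha_1(g)$. Consequently,

$$|\langle e(g)|e(g')\rangle|\le\min\big\{4^{-l},\,4e^{-(\delta_1-2)_+^2/2}\big\}\lesssim2^{-l}e^{-\delta_1^2/8}.$$

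The Schur test gives $\|\chi-\chi_l\|_2\lesssim2^{-l/2}\|c\|_{L^2}/\sqrt N$. A vector of Schmidt rank $n$ obeys $\|\cdot\|_p\le n^a\|\cdot\|_2$. Applying this to each term of $\chi_0+\sum_l(\chi_{l+1}-\chi_l)$ gives a geometric series of ratio $2^{-1/4}$, which proves (23).

We can now bound the distillable entanglement from below. By (21), the atomic amplitudes are covered by $\preceq m_j\varrho^{-2}$ balls of radius $\varrho$. Across the cut between atoms and field, (23) gives $\|\psi_j\|_p\preceq f_j(e^{j_+}m)^a$. Summing with (15) and using (11), we obtain $S(\rho_{\rm at})\le\ln m+C$.

Next consider the cut between $B$ and the rest, for $T\ge\ln M$. Here $m_j'\gtrsim Ne^{-j_+}$. Equation (21) and the polynomial growth of balls give $\mu_B\preceq e^{j_+}/N$ and $\mu_{A,\rm at}\preceq V_1$. By (22),

$$\|\psi_j\|_4\le\big(\|\psi_j\|_2\|\psi_j\|_\infty\big)^{1/2}\preceq f_j\,e^{j_+/4}\,V_1^{1/4}.$$

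Summing again gives $S(\rho_B)\ge-\ln V_1-C$. The hashing bound then yields

$$E_D\ge\ln(V_0/V_1)-C.\tag{24}$$

For $T<\ln M$ we have $m\ge N/2$ and $Q\lesssim N|h|^2$. Hence $V_1\asymp V_0$, and (24) holds because $E_D\ge0$.

To bound the cost from above, we construct a pure-state decomposition by measuring the purifying system. Send the modes representing the atoms through a balanced beam splitter, so that each output has amplitude $\beta(g)=\alpha_{\rm at}(g)/\sqrt2$. Give one output to $B$, which cannot decrease $E_F$. The enlarged pair of partitions then satisfies the distance hypothesis of (23).

We heterodyne the other output. Explicitly, let $\mathbf z$ be a sequence of independent standard complex Gaussians, indexed by an orthonormal basis of modes. The map

$$|\beta\rangle\mapsto\Phi_\beta(\mathbf z)=\exp\Big(\sum_n\beta_n\bar z_n-\|\beta\|^2/2\Big)$$

is an isometry into the square-integrable functions of $\mathbf z$, and $|\Phi_\beta|^2$ is the relative density of the Gaussian shifted by $\beta$. It turns $\psi$ into an ensemble of unnormalized vectors $\psi^{\mathbf z}$ with $\mathbb E_{\mathbf z}\|\psi^{\mathbf z}\|_2^2=1$. By (11) and Jensen's inequality,

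$$E_F\le a^{-1}\ln\big(\mathbb E_{\mathbf z}\|\psi^{\mathbf z}\|_p^2\big)^{1/2}.\tag{25}$$

The argument of the logarithm is a norm, so we may again treat each $\psi_j$ separately.

Divide $K$ into a $\lceil\sqrt{m_j}\rceil\times\lceil\sqrt{m_j}\rceil$ grid of equal cells $K_i$ with centres $g_i$. Each cell has $d_0$-diameter $\preceq1$. By (21), its amplitudes $\alpha_A$ satisfy the covering hypothesis with $\mathcal N\preceq e^{Dj_+/2}V_0/V_1$. Let $H_i(\mathbf z)$ be the average of $|\Phi_{\beta(g)}(\mathbf z)|^2$ over $K_i$. Applying (23) cell by cell gives

$$\|\psi_j^{\mathbf z}\|_p\preceq f_j\,e^{j_+/8}\,(V_0/V_1)^a\,m_j^{-1/2}\sum_i\sqrt{H_i(\mathbf z)}.\tag{26}$$

Within a cell, $\beta(g)$ stays at distance $L_0\preceq1$ from $\beta(g_i)$. Put $L=\|\beta(g_i)-\beta(g_{i'})\|$. Testing on which side of the perpendicular bisector $\mathbf z$ falls distinguishes $H_i$ from $H_{i'}$, with each error probability at most $e^{-(L/2-L_0)_+^2}$. The Cauchy–Schwarz inequality on the two sides gives

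$$\mathbb E_{\mathbf z}\sqrt{H_iH_{i'}}\le2e^{-(L/2-L_0)_+^2/2}.$$

For fixed $i$, (21) shows that $\preceq(1+n)^2$ cells have $L\le n$. Hence $\mathbb E_{\mathbf z}(\sum_i\sqrt{H_i})^2\preceq m_j$. Inserting this in (26), and using (15) and (25), we find $E_F\le\ln(V_0/V_1)+C$.

It remains to express $V_0/V_1$ directly. The square $|\theta|,|s|\le m^{-1/2}$ contains the ball $d_1\le1/2$, on which $Q\le C$. On the whole square, $d_1^2\lesssim1+Q$. The integral of $e^{-Q}$ over the square is therefore $\asymp V_1$.

We have thus proved our main result. *There is a constant $C$, depending only on the number $q$ of band edges, such that for all $N\ge1$, all $0\le T\le\infty$ and all positions of the edges,*

$$F-C\le E_D\le E_C\le E_F\le F+C,\tag{27}$$

*where, with $m$ given by (5) and $Q$ by (18),*

$$F=-\ln\left[\frac m4\int_{-1/\sqrt m}^{1/\sqrt m}d\theta\int_{-1/\sqrt m}^{1/\sqrt m}ds\;e^{-Q(\theta,s)}\right]=-\ln(mV_1)+O(1).\tag{28}$$

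In particular, all but a bounded part of the entanglement needed to prepare the field can be distilled back. From now on, $E$ stands for any of the three measures in (27).

Let us apply this to the band of [3], with half-width $\tilde\epsilon\,\Gamma$ and central detuning $\tilde\Delta\,\Gamma$. Suppose first that it lies within the collective linewidth, $|\tilde\Delta|+\tilde\epsilon\le M$. Its photon number in (19) is $\asymp\tilde\epsilon$ and its length is $\asymp\tilde\epsilon/M$. The substitution $\theta\to\theta-\kappa_Is$ diagonalizes $Q_0$ and changes $|h|$ by a bounded factor. Reading off $V_1$, we obtain

$$E=\frac12\ln\Big(1+\frac{\tilde\epsilon}m\Big)+\frac12\ln\Big(1+\frac{\tilde\epsilon^{\,3}}{mM^2}\Big)+O(1).\tag{29}$$

If the band holds more than half of the light, its complement plays the role of $A$. Then $\tilde\epsilon\asymp M$ and $Q\asymp N|h|^2$, so (29) still holds.

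The first term comes from the phase of the pulse, which is conjugate to photon number. The second comes from its delay, which is conjugate to energy. This resembles the logarithm contributed by each broken generator in systems with continuous symmetry breaking [21]. The delay contributes only when the band is wide enough to resolve it. For $\tilde\epsilon=N^\lambda$ after the decay, the limit of $E/\ln N$ is $\lambda/2$ for $0\le\lambda\le2/3$ and $2\lambda-1$ for $2/3\le\lambda\le1$. A single-mode $N$-photon state has binomial Schmidt probabilities and entanglement at most $\frac12\ln N+O(1)$. Replacing the pulse by such a state therefore misses half of the entanglement of a broad band.

Arbitrary detunings are equally simple after the decay, when $m=1$. By the growth bound for balls, $V_1$ is then comparable to the measure of $\{Q_0\le1,\ |s|\le1\}$. Put $\ell=\min(1,\tilde\epsilon/M)$ and

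$$n=\frac N2\Big[\tanh\frac{\pi(\tilde\epsilon+\tilde\Delta)}M+\tanh\frac{\pi(\tilde\epsilon-\tilde\Delta)}M\Big].$$

The same substitution gives, whenever $n\le N/2$,

$$E=\tfrac12\ln(1+n)+\tfrac12\ln(1+n\ell^2)+O(1).\tag{30}$$

For $\tilde\epsilon=M$, this is $(\ln N-2\pi|\tilde\Delta|/M)_++O(1)$. The entanglement of a broad band thus falls linearly with detuning, although its intensity falls exponentially.

For bands of fixed $\tilde\epsilon$, as plotted in [3], the additive constant can be removed. After the decay, as $N\to\infty$ and uniformly in $\tilde\Delta$,

$$E=n-n\ln n+e^{-n}\sum_{l\ge0}\frac{n^l\ln l!}{l!}+o(1),\qquad n=\pi\tilde\epsilon\,\mathrm{sech}^2\frac{\pi\tilde\Delta}M+o(1).\tag{31}$$

The binary entropy found for one atom is replaced by a Poisson entropy.

To prove (31), let constants depend on $\tilde\epsilon$. Take two independent samples in (10), distinguished by primes, so that

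$$\rho_A=\Lambda\,\mathbb E\big[e^{-iN(\theta-\theta')}\langle\alpha_B'|\alpha_B\rangle\,|\alpha_A\rangle\langle\alpha_A'|\big].$$

Put $\delta=\|\alpha_B-\alpha_B'\|$ and $\beta=\sqrt Ne^{i\vartheta}P_A\phi_{\ln M}$, with $\vartheta=\theta+(X+s-\ln M)\tilde\Delta/M$. The band has length $2\tilde\epsilon/M$, so $\|P_A\varphi\|\lesssim\|\varphi\|_{L^1}/\sqrt N$ for any $\varphi$.

When $R,R'<2\sqrt N$, the $L^1$ bound in (16) gives $\|\alpha_A-\beta\|\lesssim R/\sqrt N$. The difference of the two sech pulses has $L^1$ norm $\lesssim$ its $L^2$ norm, which is $\lesssim\delta+R+R'$. This bounds $\|\alpha_A-\alpha_A'\|$ in the same way. Since $\||\alpha\rangle-|\beta\rangle\|\le(1+\|\beta\|)\|\alpha-\beta\|$, we obtain in trace norm

$$\big\||\alpha_A\rangle\langle\alpha_A'|-|\beta\rangle\langle\beta|\big\|_{\rm tr}\lesssim(\delta+R+R')/\sqrt N.$$

For larger $R$ or $R'$ this inequality is trivial.

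At $T=\infty$ we have $m_j'=M$. By (21), the points $g'$ with $\delta\le L$ then have measure at most $CR'^C(1+L)^2/N$. With (15), this shows that $\Lambda\,\mathbb E[(\delta+R+R')e^{-\delta^2/2}]$ is bounded. Hence $\rho_A$ is within $O(N^{-1/2})$ of a linear combination of the projectors $|\beta\rangle\langle\beta|$.

Averaging over the phase leaves $\rho_A$ unchanged, because the total photon number is fixed. It maps all those projectors to the same single-mode Poisson state, of mean $\|\beta\|^2=n$. Taking traces fixes the coefficient, so $\rho_A$ is within $O(N^{-1/2})$ of that state. Finally, $V_1\asymp1$ here, so (26) keeps $\|\psi\|_p$ bounded. The small eigenvalues therefore contribute uniformly little to the entropy, and (31) follows.

We now turn to the dynamics. Fix any band of positive finite length in the variable $k$. Then $Q\asymp N|h|^2$, with constants depending on the band, and (27) gives

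$$E=\ln\frac Mm+O(1)=\min\big\{(T-\ln M)_+,\ \ln M\big\}+O(1).\tag{32}$$

This shows that the bound (12) is sharp up to a constant.

The entanglement between atoms and field follows by taking $A$ empty. For $T\ge\ln M$, the two estimates leading to (24) give $S(\rho_{\rm at})=\ln m+O(1)$. For $T\le\ln M$ we have $N\preceq m_j$ and $e^{T-j_+}\preceq m_j'\preceq e^T$. The same two estimates, with atoms and field exchanged, then give $S(\rho_{\rm at})=T+O(1)$. Altogether,

$$S(\rho_{\rm at})=\min\big\{T,\ (2\ln M-T)_+\big\}+O(1).\tag{33}$$

Up to a constant, the atom–field entanglement is largest at the delay time $t_D=\ln M/(M\Gamma)$, which plays the role of the half life in [3]. The spectral entanglement behaves differently. It is still bounded when any fixed fraction of the light, smaller than one, has been emitted. It reaches half of its final value only when $m\asymp\sqrt N$, and it saturates at $2t_D$. Almost all of it is created after the burst, as the atoms lose their record of the phase and delay of the pulse.

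In summary, we have extended the analysis of spectral entanglement in spontaneous emission from one atom to any number of collectively decaying atoms and to all times. Equation (27) determines the distillable entanglement and the cost together, uniformly in the sizes and detunings of the bands. We have not evaluated its additive constant, so it is informative when $F$ is large. The explicit bound (12) and the limit (31) complement it.

The bounded gap between $E_D$ and $E_C$ remains to be computed. It would also be interesting to include dipole–dipole interactions, which break the permutation symmetry in free space [10]. Emitters coupled equally to a waveguide or a lossy cavity come closer to the model (1), and they are natural systems in which to look for the delayed growth (32).
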